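# A short proof of the classification of torus actions on Alexandrov 4-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corro, Núñez-Zimbrón and Zarei classified effective isometric $T^2$-actions on closed orientable Alexandrov 4-spaces, and showed that these spaces are equivariantly homeomorphic to orbifolds. We give a short proof that uses neither the Orlik–Raymond classification nor any classification in dimension three. The main step is an elementary lemma that extends an equivariant map across every type of singular orbit in the same way. The proof works unchanged for $T^n$-actions in dimension $n+2$.

## 1. Introduction

### Statement

Let $T=\mathbb R^n/\mathbb Z^n$, $n\ge1$, written additively and given its standard orientation. Alexandrov spaces are connected and finite-dimensional, with curvature bounded below. *Closed* means compact and without boundary. As in [CNZ], an orientation of an Alexandrov space is an orientation of its manifold part. All maps are continuous.

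**Definition.** A *weighted surface* is a compact connected oriented surface $B$ with the following data.

1. A finite set of *corners* in $\partial B$, and a circle subgroup of $T$ for each *edge*, that is, each component of $\partial B$ minus the corners. The circles on the two sides of a corner must differ.
2. A finite set of *marked points* $p\in\operatorname{int}B$, each with a nonzero element $\gamma_p\in\mathbb Q^n/\mathbb Z^n\subset T$. At other interior points we put $\gamma_p=0$.
3. If $\partial B=\emptyset$, a vector $e\in\mathbb Q^n$ with $e\equiv\sum_p\gamma_p \pmod{\mathbb Z^n}$.

An *isomorphism* is an orientation-preserving homeomorphism that preserves these data.

**Theorem.** *Consider closed oriented Alexandrov spaces $X$ of dimension $n+2$ with effective isometric $T$-actions.*

**(a)** *The orbit space $X/T$ is a weighted surface, and orientation-preserving equivariant homeomorphisms induce isomorphisms.*

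**(b)** *Every isomorphism $X/T\to X'/T$ lifts to an orientation-preserving equivariant homeomorphism $X\to X'$.*

**(c)** *Every weighted surface arises from such an $X$, which can be chosen to be a Riemannian orbifold.*

The case $n=2$ gives Theorem 1, Theorem 3 and Corollary 2 of [CNZ]. As in [CNZ, §§5–6], the objects classified are spaces together with actions.

**Corollary.**

**(i)** *For $n=2$, the spaces above, up to orientation-preserving equivariant homeomorphism, correspond bijectively to the legal unordered tuples*
$$\big\{(b_1,b_2);\ \varepsilon;\ g;\ \{\langle p_i,q_i\rangle\}_i;\ \{((a_\ell,b_\ell),f_\ell)\}_\ell;\ \{(\alpha_j;\gamma_{j,1},\gamma_{j,2})\}_j\big\}.$$

**(ii)** *For every $n$, each such space is equivariantly homeomorphic to a closed Riemannian orbifold with an isometric action. If it is a topological manifold, it is equivariantly homeomorphic to a smooth $T$-manifold.*

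Section 6 explains the entries of the tuple and gives the unoriented version.

### Previous work

Orlik and Raymond [OR1, OR2] classified $T^2$-actions on closed orientable 4-manifolds. Haefliger and Salem [HaSa] treated smooth torus actions on orbifolds. Galaz-García [Ga] treated topologically regular Alexandrov 4-spaces, and Núñez-Zimbrón [Nu] treated circle actions on Alexandrov 3-spaces. The recent classifications of locally standard actions on manifolds [KaKu] and pseudomanifolds [KoKu] assume connected isotropy groups, so they exclude exceptional orbits.

The only earlier proof of the full four-dimensional theorem that I know is that of [CNZ]. Besides the general tools recalled in Section 2, it uses the following.

- For the local structure, it uses the classification of positively curved Alexandrov 3-spaces [GG2], which rests on Perelman's elliptization theorem. It also uses the classification and smoothing of low-dimensional cohomogeneity-one manifolds [Mo, Ne, GZ].
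- For uniqueness, it uses the Orlik–Raymond classification and a series of cross-section lemmas.
- For existence, it uses the Orlik–Raymond realization theorem and the Haefliger–Salem gluing theorem.

### What is new

The proof below uses none of the results in that list. In particular, the manifold case is proved along with the rest.

The main simplification is Lemma 2. The earlier proof constructs cross-sections through the singular orbits and patches them together. We start from an equivariant map between the free parts, with no control on its behaviour near the singular orbits, and correct it by one formula. The corrected map extends by compactness. The same step handles exceptional orbits, circular orbits and fixed points. It needs no model of the slice, so we never have to identify a space of directions as a lens space.

The other steps adapt known ideas and are proved in full. Lemma 1 is an abelian version of the cohomogeneity-one analysis in [Mo, GS]. The indices in Section 3 are a form of the invariants of Seifert [Se] and of [OR2]. Section 5 combines Seifert's gluing with the constructions of Davis–Januszkiewicz [DJ] and Lerman [Le]. To my knowledge, the theorem for Alexandrov spaces is new when $n\ge3$.

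## 2. Tools

We use elementary algebraic topology, the classification of surfaces, and three general facts. Here $G$ is a compact abelian Lie group. In (F1) and (F2), it acts isometrically on a closed Alexandrov space $Y$.

**(F1) Principal orbit theorem** [GG1, Theorem 2.2]. The principal orbits are dense. Since $G$ is abelian, they are free if the action is effective.

**(F2) Slice theorem** [HS, Theorem B], [GS, Proposition 4]. Each orbit $G\cdot y$ has an invariant open neighbourhood, a *tube*, equivariantly homeomorphic to $G\times_{G_y}C(\nu)$. Here $C$ denotes the open cone, and $\nu$ is the space of directions normal to the orbit at $y$. The group $G_y$ acts isometrically on $\nu$, and
$$\dim\nu=\dim Y-\dim G+\dim G_y-1 .$$

- If $\dim\nu=-1$, then $\nu$ is empty and $Y$ is a single orbit.
- If $\dim\nu=0$, then $\nu$ consists of two points.
- If $\dim\nu\ge1$, then $\nu$ is a closed Alexandrov space of curvature at least $1$. It is a circle if $\dim\nu=1$. It has finite fundamental group if $\dim\nu\ge2$, by Bonnet–Myers [HS, Theorem 2.10].

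(The space $\nu$ has no boundary because its join with a sphere is the full space of directions at $y$.)

**(F3) Bundles.** A free $G$-action on a metrizable space is a principal bundle (Gleason; see [Br, II.5.8]). The bundle is trivial if the base is contractible. It is also trivial if $G$ is a torus and the base is homotopy equivalent to a graph.

We use (F3) mostly through the following consequence. *Let $Y$ be a metrizable $G$-space with $Y/G$ contractible, all of whose isotropy groups lie in a closed subgroup $H$. Then there is an equivariant map $Y\to G/H$.* To obtain it, trivialize the principal $G/H$-bundle $Y/H\to Y/G$.

## 3. The weighted orbit space: proof of (a)

**Lemma 1.** *Let $x\in X$ have isotropy group $H$ and normal space of directions $\nu$. Then one of the following holds.*

1. *$H$ is finite and acts freely on the circle $\nu$.*
2. *$\nu/H$ is a closed interval. The orbits over its interior are free, the isotropy groups $K_\pm$ over its ends are circles, and $H=K_-+K_+$.*

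*Proof.* Let $v\in\nu$, let $K=H_v$, and let $\mu$ be the normal space of directions of $H\cdot v$ in $\nu$. By (F2),
$$\dim\nu=\dim H+1,\qquad \dim\mu=\dim K .$$
Free orbits are dense in $X$ by (F1). This property passes from a tube to its normal space, hence to the $H$-space $\nu$ and then to the $K$-space $\mu$.

Suppose $\dim K>0$. Applying (F2) to a free orbit in $\mu$ shows that $\mu$ is that orbit, so $\mu\cong K$. Thus $K$ is connected, hence a torus. It is a circle, because otherwise $\pi_1(\mu)$ would have to be finite.

Suppose $\dim K=0$. Then $\mu$ is two points, so either $K$ is trivial or $K=\mathbb Z_2$ exchanges them. In the second case, $X$ would contain the open set $(T\times_K\mathbb R)\times(0,\infty)$, with $K$ reflecting $\mathbb R$. This is a non-orientable manifold, so $K$ is trivial.

The neighbourhood $C(\mu)/K$ in $\nu/H$ is therefore either a line of free orbits, or a half-line whose only non-free orbit is the endpoint, with circle isotropy. Hence $\nu/H$ is a circle or a closed interval.

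If it is a circle, then $\nu$ is a principal $H$-bundle over it. As $H$ has finitely many components, $\pi_1(\nu)$ is infinite. So $\dim\nu=1$, and we are in case 1.

If it is an interval, put $L=K_-+K_+$. By (F3) there is an equivariant map $r:\nu\to H/L$. It is onto, so $H/L$ is connected, hence a torus. Choose $v$ with $r(v)=0$. The projection $H\to H/L$ factors through $\nu$ as $h\mapsto r(h\cdot v)$, and it is onto on $\pi_1$ because $L$ is connected. Since $\dim\nu\ge2$, the group $\pi_1(\nu)$ is finite. Thus the torus $H/L$ is trivial. ∎

### The surface and its edges

Let $\pi:X\to B=X/T$ be the orbit map. Write $X_U=\pi^{-1}(U)$, and write $T_b$ for the isotropy group over $b\in B$.

A tube projects onto $C(\nu/H)$, which is a plane in case 1 and a half-plane in case 2. So $B$ is a compact connected surface. Call a boundary point a *corner* if $K_-\ne K_+$. Lemma 1 and compactness give the following description.

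- In the interior, $T_b$ is trivial except at finitely many *exceptional* points, where it is finite.
- There are finitely many corners. Along each edge, $T_b$ is a fixed circle. At a corner, it is the sum of the two adjacent circles.

Choose a nonempty finite set $P\subset\operatorname{int}B$ containing the exceptional points, and put $W=\operatorname{int}B\setminus P$. This surface is homotopy equivalent to a graph. By (F3) there is a section $s:W\to X$, and $X_W\cong W\times T$.

The orientation of $X$ therefore orients $W$, and hence $B$. Conversely, the orientation of $B$ determines that of $X$, because $X_W$ is connected and dense.

### Indices

For $p\in P$, choose an open disc $U\ni p$ with $U\setminus\{p\}\subset W$. Let $c_p$ be a loop in $U$ going once clockwise around $p$. By (F3) there is an equivariant map $r:X_U\to T/T_p$. Define
$$\operatorname{ind}_p(s)=[r\circ s\circ c_p]\in\pi_1(T/T_p)=\{v\in\mathbb R^n: v+\mathbb Z^n\in T_p\}\subset\mathbb Q^n .$$
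Two choices of $r$ differ by a map $U\to T/T_p$, which is null-homotopic. Shrinking $U$ changes nothing, so the index is well defined.

The other sections over $W$ are the products $u\cdot s$ with $u:W\to T$, and
$$\operatorname{ind}_p(u\cdot s)=\operatorname{ind}_p(s)+u_*[c_p].$$
Every homomorphism $H_1(W)\to\mathbb Z^n$ is of the form $u_*$. The classes $[c_p]$ span a direct summand of $H_1(W)$. They are independent if $\partial B\neq\emptyset$, and otherwise their only relation is $\sum_p[c_p]=0$. This proves:

> **(∗)** Changing the section adds to $(\operatorname{ind}_p(s))_{p\in P}$ a family of integer vectors. If $\partial B\ne\emptyset$, every family occurs. If $\partial B=\emptyset$, exactly the families with sum zero occur.

Consequently
$$\gamma_p=\operatorname{ind}_p(s)\bmod\mathbb Z^n\qquad\text{and, if }\partial B=\emptyset,\qquad e=\sum_{p\in P}\operatorname{ind}_p(s)$$
do not depend on $s$. They do not depend on $P$ either, since $s$ has index zero at any added point.

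*The element $\gamma_p$ generates $T_p$.* To see this, take $X_U$ to be a tube $T\times_{T_p}C(\nu)$, with $r[t,w]=t+T_p$. Over $U\setminus\{p\}$, the set $r^{-1}(0)$ is $\nu\times(0,\infty)$. This is a connected regular covering with deck group $T_p$, so the monodromy of $c_p$ generates $T_p$. If $\tau$ is a path in $T$ lifting $r\circ s\circ c_p$, then $(-\tau)\cdot(s\circ c_p)$ lifts $c_p$ to this covering. The monodromy is therefore $-\gamma_p$.

So $B$ is a weighted surface whose marked points are the exceptional points, and the weights determine every group $T_b$. The weights depend only on the oriented topological $T$-space. This proves (a). ∎

## 4. Uniqueness: proof of (b)

Use the given isomorphism to identify both orbit spaces with $B$. Then $\pi:X\to B$ and $\pi':X'\to B$ have the same isotropy groups $T_b$. For an open set $V\subset B$, a *map over $V$* means an equivariant map $\Phi:X_V\to X'_V$ with $\pi'\circ\Phi=\pi$.

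**Lemma 2 (filling).** *Let $U,V\subset B$ be open, and suppose that $T_b=H$ for all $b\in U\setminus V$. Let $\Phi$ be a map over $V$, and let $r:X_U\to T/H$ and $r':X'_U\to T/H$ be equivariant. The invariant function $r-r'\circ\Phi$ descends to a map*
$$\delta:U\cap V\to T/H .$$
*If $\delta$ is null-homotopic, then there is a map over $U\cup V$ that equals $\Phi$ over $V\setminus U$.*

*Proof.* A linear complement in $\mathbb R^n$ to the Lie algebra of $H$ is a covering space of $T/H$. So $\delta$ lifts to a map $\xi:U\cap V\to\mathbb R^n$.

The sets $U\setminus V$ and $V\setminus U$ are disjoint and closed in $U\cup V$. Choose $\beta:U\cup V\to[0,1]$ equal to $1$ near the first and to $0$ near the second. Then $\beta\xi$ extends by zero to $V$. Put
$$\Psi(x)=(\beta\xi)(\pi x)\cdot\Phi(x),\qquad x\in X_V .$$
This is a map over $V$, and wherever $\beta=1$ it satisfies
$$\pi'(\Psi x)=\pi(x),\qquad r'(\Psi x)=r(x).\tag{1}$$

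Over $U\setminus V$, the map $r'$ sends each orbit bijectively onto $T/H$. So (1) defines $\Psi$ there, uniquely and equivariantly.

It remains to check continuity at a point $x$ over $U\setminus V$. Let $x_i\to x$, so that (1) holds for $x_i$ when $i$ is large. Any accumulation point $y$ of $\Psi(x_i)$ then has $\pi'(y)=\pi(x)\in U$ and $r'(y)=r(x)$. Hence $y=\Psi(x)$. Since $X'$ is compact, $\Psi(x_i)\to\Psi(x)$. ∎

*Proof of (b).* Choose $P$ and $W$ as in Section 3. The weights of $X$ and $X'$ agree, so by (∗) there are sections $s,s'$ over $W$ with the same index at every $p\in P$. Define a map over $W$ by
$$\Phi(t\cdot s(b))=t\cdot s'(b).$$

Fix a collar $\partial B\times[0,1)$ disjoint from $P$. Fix also a finite set $Q\subset\partial B$ that contains the corners and meets every boundary circle.

We enlarge the domain $V$, initially $W$, by finitely many applications of Lemma 2. In each of them, $U$ is contractible and all isotropy groups over $U$ lie in $H$. So $r$ and $r'$ exist by (F3), and we only have to check that $\delta$ is null-homotopic.

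1. *Add the points $p\in P$,* using pairwise disjoint discs $U$. Here $U\cap V=U\setminus\{p\}$, and
$$[\delta\circ c_p]=\operatorname{ind}_p(s)-\operatorname{ind}_p(s')=0 .$$
2. *Add the open arcs $A$ of $\partial B\setminus Q$,* using $U=A\times[0,1)$. Here $U\cap V=A\times(0,1)$ is contractible.
3. *Add the points $q\in Q$,* using small half-discs $U$. Here $U\cap V=U\setminus\{q\}$ is contractible.

The result is a map over $B$. It is bijective because the isotropy groups agree, and hence a homeomorphism by compactness. It preserves orientation because it covers the identity of the oriented surface $B$. ∎

## 5. Existence: proof of (c)

Let $B$ be a weighted surface, with circles $K_1,\dots,K_m$ on its $m\ge0$ edges.

**Step 1: describe $B$ by inequalities.** Let $S$ be a closed oriented smooth surface of the same genus. Take pairwise disjoint charts $\mathbb C\subset S$, one for each boundary circle of $B$.

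If a boundary circle has $N$ edges, remove from its chart the $N$ open discs of radius $2$ centred at the $N$-th roots of unity. Their union is star-shaped. Its boundary is a round circle if $N=1$, and otherwise consists of $N$ arcs meeting transversally.

By the classification of surfaces, we may identify $B$, with its orientation and corners, with what remains:
$$B=\{\rho_1\ge0,\dots,\rho_m\ge0\}\subset S .$$
Here $\rho_i:S\to\mathbb R$ is smooth, is negative exactly on the $i$-th disc, and has $0$ as a regular value. On $B$, it vanishes exactly on the closure of the $i$-th edge. At a corner, the two vanishing functions have independent differentials.

**Step 2: realize the indices over $S$.** Choose a nonempty finite set $P\subset\operatorname{int}B$ containing the marked points. Choose representatives $v_p\in\mathbb Q^n$ of the $\gamma_p$, with $\sum_pv_p=e$ if $\partial B=\emptyset$. Take disjoint oriented coordinate discs in $\operatorname{int}B$ centred at the points of $P$.

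For $p\in P$, let $D\subset\mathbb C$ be its coordinate disc, of radius $1$, and let $\alpha$ be the order of $\gamma_p$. The map $(\zeta,t)\mapsto(\exp(2\pi i/\alpha)\zeta,\ t-\gamma_p)$ generates a free action of $\mathbb Z_\alpha$ on $D\times T$. Glue $(D\times T)/\mathbb Z_\alpha$ to $(S\setminus P)\times T$ by
$$[\zeta,t]\longmapsto(\zeta^\alpha,\ t+\alpha\theta\,v_p),\qquad \zeta=|\zeta|\exp(2\pi i\theta)\ne0 .$$
This is well defined, because adding $1/\alpha$ to $\theta$ and subtracting $\gamma_p$ from $t$ leaves the right side unchanged. It is an orientation-preserving equivariant diffeomorphism onto $(D\setminus\{0\})\times T$.

Doing this for each $p$ gives a closed oriented smooth $T$-manifold $M$ with smooth orbit map $\sigma:M\to S$.

The section $s(b)=(b,0)$ has index $v_p$ at $p$. Indeed, take $r[\zeta,t]=t+\langle\gamma_p\rangle$. Then $r\circ s=-\alpha\theta\,v_p$, and $\alpha\theta$ decreases by $1$ along $c_p$.

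**Step 3: cut along the edges.** Put
$$Z=\{(y,z)\in M\times\mathbb C^m:\ |z_i|^2=\rho_i(\sigma y)\text{ for all }i\}.$$
These equations have independent differentials. An equation with $z_i\neq0$ is the only one with a nonzero derivative in $z_i$. Those with $z_i=0$ are independent by Step 1, since $\sigma$ is a submersion over $\partial B$. So $Z$ is a closed orientable manifold of dimension $n+2+m$.

Fix isomorphisms $\chi_i:K_i\to U(1)$, and let $G=K_1\times\dots\times K_m$ act on $Z$ by
$$k\cdot(y,z)=\big((k_1+\dots+k_m)\cdot y,\ \chi_1(k_1)z_1,\dots,\chi_m(k_m)z_m\big).$$
This action commutes with the action of $T$ on $y$. It is free except over the corners, where the stabilizer is isomorphic to the finite group $K_i\cap K_j$.

Give $Z$ a $(T\times G)$-invariant Riemannian metric, and set
$$X=Z/G .$$
Then $T$ acts isometrically on $X$ with orbit space $B$, so $X$ is connected. Since $G$ is connected and has finite stabilizers, $X$ is a closed orientable Riemannian orbifold of dimension $n+2$. As a quotient of a closed Riemannian manifold by a compact group of isometries, it is an Alexandrov space [BGP, §4.6]. It has no Alexandrov boundary, because its orbifold singularities have codimension four.

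We now read off the weights.

- Over $\operatorname{int}B$, each $G$-orbit has exactly one point with all $z_i>0$. So $X$ coincides there with $M$, and we orient it accordingly. The action is therefore effective, and Step 2 gives the prescribed $\gamma_p$ and $e$.
- Over $\partial B$, the group $T$ acts freely on $M$. So the isotropy group of $[y,z]$ is the sum of those $K_i$ with $z_i=0$. This gives the prescribed edges and corners. ∎

## 6. Proof of the Corollary

**(i)** By the Theorem, the spaces correspond bijectively to isomorphism classes of weighted surfaces. By the classification of surfaces, such a class amounts to:

- the genus;
- an unordered family of cyclic sequences of circles, one for each boundary component;
- the unordered family of nonzero elements $\gamma_p$;
- the vector $e$, if there is no boundary.

For $n=2$, these data are the tuple of [CNZ], as follows.

*The surface.* The entry $g$ is the genus of $B$. The entry $\varepsilon$ is its orientation, with respect to which the other entries are read.

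*The boundary.* A circle subgroup is $\{(\varphi,\theta):a\varphi+b\theta=0\}$ for a coprime pair $(a,b)$, unique up to sign. A boundary circle without corners gives one pair $\langle p_i,q_i\rangle$. A boundary circle with corners gives a cyclic sequence of pairs $(a_\ell,b_\ell)$, and $f_\ell$ lists the determinants of consecutive pairs. Adjacent circles differ exactly when these determinants are nonzero. This is the legality condition of [CNZ].

*The exceptional orbits.* The weight at the $j$-th marked point has a unique representative
$$v_j=(\gamma_{j,1},\gamma_{j,2})/\alpha_j,\qquad \alpha_j\ge2,\quad 0\le\gamma_{j,1},\gamma_{j,2}<\alpha_j,\quad\gcd(\alpha_j,\gamma_{j,1},\gamma_{j,2})=1 .$$
These integers are the oriented Seifert invariants. Indeed, if $s$ has index $v_j$ at this point $p$, then $\alpha_j$ times the curve $s\circ c_p$ is homologous in the tube to the class $(\gamma_{j,1},\gamma_{j,2})$ of a principal orbit.

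*The obstruction.* The entry $(b_1,b_2)$ is present only when $\partial B=\emptyset$, and then
$$(b_1,b_2)=e-\sum_jv_j\in\mathbb Z^2 .$$
To interpret it, let $P$ consist of the marked points and one further point. By (∗), some section has index $v_j$ at each marked point. Its index at the further point is $(b_1,b_2)$, which is the obstruction to extending the section there.

Other sign conventions for the last two items only relabel the tuples.

Reversing the orientation of $X$ reverses the cyclic sequences and negates $e$ and every $\gamma_p$. So the classification up to arbitrary equivariant homeomorphism is by tuples modulo this involution.

**(ii)** By (b) and (c), the space $X$ is equivariantly homeomorphic to the orbifold $Z/G$ built from its weights.

Over a corner, $Z/G$ is locally $\mathbb R^{n-2}\times\mathbb C^2/\Gamma$, where the finite cyclic group $\Gamma=K_i\cap K_j$ acts freely on $S^3$. The local homology in degree $n$ at the origin is $H_1(S^3/\Gamma)\cong\Gamma$. If $X$ is a topological manifold, every such $\Gamma$ is therefore trivial. Then $G$ acts freely, and $Z/G$ is a smooth $T$-manifold. ∎

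For $n=2$, the order of $\Gamma$ is the absolute value of the determinant $f$ at the corner. So the topologically singular points are exactly the fixed points with $f\ne\pm1$, as in [CNZ].
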